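\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zl}{\mathbb{Z}_{(3)}}
\newcommand{\Zi}{\mathbb{Z}/3^\infty}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sw}[1]{S^{\langle #1\rangle}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{$C_3$-equivariant stable stems from the image of $J$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short computation of the spoke-graded $C_3$-equivariant stable stems $\pi^{C_3}_{i,j}$ for $i\le 25$ and $-16\le j\le 16$, which were first determined by Hou and Zhang. The answer takes the form of a closed formula, valid for all $j\le 16$. It is obtained from one Adams operation on the $K$-theory of lens spaces and from the action of $\cP^1$ on their homology, without computing any Toda bracket.
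\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The stable homotopy groups of spheres have an analogue for every finite group, and these are hard to compute even for groups of prime order. For $C_2$ the calculations begin with Bredon, Landweber and Araki--Iriye \cite{Bre,Lan,AI}, and have been carried much further by Guillou--Isaksen \cite{GI}. For $C_3$ the first few groups were found by Szymik \cite{Szy}. Hou--Zhang \cite{HZ} then reached stem $25$, in weights between $-16$ and $16$. This paper gives a short proof of their main theorem and replaces their table by a formula.

Let $\lambda$ be the plane with $C_3$ acting by rotations, and let $S^\Yright$ be the cofiber of ${C_3}_+\to S^0$. We write $\pi^{cl}_*$ for the classical stable stems and $\nu$ for the $3$-adic valuation, with $\nu(0)=\infty$.

\begin{defn}
Put $\Sw{2k}=S^{k\lambda}$ and $\Sw{2k+1}=S^{k\lambda}\wedge S^\Yright$. The $C_3$-equivariant stable stem of stem $i$ and weight $j$ is
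\[\pi^{C_3}_{i,j}=[\Sigma^{i-j}\Sw{j},S^0]^{C_3}.\]
\end{defn}

The answer is built from the following two ingredients.

\begin{defn}\label{def:Ar}
Let $0\le i\le 25$ and $n=i-j$. Define a group $A(i,j)$ as follows.
\begin{enumerate}
\item For $n$ odd, put
\[e=1+\min\{\floor{i/4},\nu(n+1)\},\qquad s=1+\nu(i+1),\qquad g=\min\{e,s,\nu(j)\}.\]
Then $A(i,j)=\Z/3^g\oplus\Z/3^{e+s-g}$ if $i\equiv3\pmod 4$, and $A(i,j)=\Z/3^e$ otherwise.
\item For $n$ even and $i>0$, put $f=\min\{\floor{(i+1)/4},\nu(n+2)\}$. Then $A(i,j)=\Z/3^{f-1}$ if $i\ge11$ and $f>0$, and $A(i,j)=\Z/3^f$ otherwise.
\item For $n$ even and $i=0$, put $A(i,j)=\Zl$.
\end{enumerate}
Let $r(i,j)$ be the number of intervals containing $i$ in the row of $n$ in the table below. The column labels name the classes being counted.
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
n\bmod 6&\beta_1&\alpha_1\beta_1&\beta_1^2&\alpha_1\beta_1^2\\ \hline
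0&[10,13]&&&[23,25]\\
1&[10,13]&[13,20]&&\\
2&[10,25]&[13,20]&[20,23]&\\
3&&&[20,23]&\\
4&[10,13]&&[20,23]&\\
5&[10,13]&&[20,23]&[23,25]
\end{array}
\end{equation}
\end{defn}

\begin{theorem}\label{main}
Write $n=i-j$.
\begin{enumerate}
\item For $0\le i\le25$ and $j\le16$ there is a $3$-local isomorphism
\[\pi^{C_3}_{i,j}\cong A(i,j)\oplus(\Z/3)^{r(i,j)}\oplus\pi^{cl}_n,\]
subject to three modifications:
\begin{enumerate}
\item if $n=-1$, replace $A(i,j)$ by $\Z/3^{\nu(j)}$ when $4\mid j$, and by $0$ otherwise;
\item if $n=2$ and $j\ge8$, lower $r(i,j)$ by one;
\item if $n=3$ and $j\ge 8$, omit $\pi^{cl}_n$.
\end{enumerate}
\item For $i<0$ we have $\pi^{C_3}_{i,j}\cong\pi^{cl}_n$ integrally.
\item For all $i$ and $j$ the group $\pi^{C_3}_{i,j}$ is finitely generated. After inverting $3$, and hence after completing at any $p\ne3$, it is $\pi^{cl}_n$ for $j$ odd and $\pi^{cl}_n\oplus\pi^{cl}_i$ for $j$ even. Its rank is therefore $2$ if $i=j=0$; it is $1$ if $i=j\ne0$, or if $i=0$ and $j\neq 0$ is even; and it is $0$ otherwise.
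\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.2]{HZ}. One entry of the table given there needs a correction; see Remark \ref{rmk:compare}.

\subsection{Strategy}
As in \cite{HZ}, isotropy separation reduces the problem to the homotopy of the stunted lens spectra $L_m=(BC_3)_m^\infty$. Hou and Zhang compute it with the Atiyah--Hirzebruch spectral sequence for the sphere. Most of their work goes into its differentials and hidden extensions. They use Toda brackets in the $\alpha$-family, obtained from the May and Adams spectral sequences, an analysis of long attaching maps, and a Leibniz rule in filtered spectra.

We first break the sphere into two pieces, using the cofiber sequence $F\to S\to J$, where $J$ is the connective image-of-$J$ spectrum.
\begin{enumerate}
\item The groups $J_*L_m$, with all their extensions, are read off from $\psi^4$ acting on the representation ring of $C_3$. This accounts for $A(i,j)$.
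\item In our range $F$ has only four nonzero homotopy groups, and $F_*L_m$ is the homology of a complex built from $\cP^1$. This accounts for $r(i,j)$.
\item The boundary map between the two is given by $\cP^2$ in even degrees and vanishes in odd degrees. The remaining extensions split, essentially because of the Adams self-map of the Moore spectrum and the relation $3\beta_1=0$.
\end{enumerate}
The proof uses neither the Segal conjecture nor any previously computed Mahowald invariant.

Several ingredients come from earlier work. Section \ref{sec:spoke}, and the idea of settling the last two extensions by changing the weight, are due to Hou--Zhang, who follow \cite{AI,BS}; we include proofs. Comparing the homotopy of projective spaces with their $J$-homology is Mahowald's method \cite{Mah}. The $J$-theory of lens spaces has been studied by Thompson, Gonz\'alez and Knapp \cite{Tho,Gon,Kna}, so Proposition \ref{prop:J} is classical in substance. Huang \cite{Hua} has recently computed the $K(1)$-local analogue of $\pi^{C_p}_{i,j}$ in all degrees, using Adams operations in odd weights and Toda brackets in even weights; that computation does not involve the classes coming from $F$. The class $u$ of Lemma \ref{lem:u} is part of the known cohomology of $J$ \cite{BR}, and the pattern of differentials in Proposition \ref{prop:F} also appears in \cite{Beh,HZ}. The Mahowald invariants that we rederive in Section \ref{sec:mah} are known from \cite{Iri,MR,Beh}; see \cite{BHZ} for a $K$-theoretic treatment of those of $p^k$. What is new is the way the two pieces are separated and then reassembled, in Sections \ref{sec:boundary} and \ref{sec:ext}, and the resulting formula.

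\subsection{Organization}
Section \ref{sec:back} lists the classical input, and Section \ref{sec:spoke} reduces the problem to lens spectra. Section \ref{sec:lens} computes their homotopy groups, and Section \ref{sec:mah} finishes the $3$-primary calculation. Section \ref{sec:other} treats the other primes, and Section \ref{sec:tables} tabulates some values. In Sections \ref{sec:back}, \ref{sec:lens} and \ref{sec:mah} everything is localized at $3$.

\section{Some non-equivariant background}\label{sec:back}

\subsection{The classical stable stems}
Homology and cohomology have $\F_3$ coefficients unless otherwise stated, and $\cA$ is the Steenrod algebra. Let $P\colon H_kX\to H_{k-4}X$ be induced by $\cP^1\colon H\F_3\to\Sigma^4H\F_3$. Up to sign it is the transpose of $\cP^1$, and $\cP^2$ induces $\pm P^2$.

Let $E(1)$ be the summand of complex $K$-theory fixed by $\psi^{-1}$. Its connective cover $\ell$ has $\pi_*\ell=\Zl[v_1]$ with $|v_1|=4$. Define $J$ and $F$ by the cofiber sequences
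\[J\to\ell\xrightarrow{\theta}\Sigma^4\ell,\qquad F\to S\to J\xrightarrow{\partial}\Sigma F,\]
where $v_1\theta=\psi^4-1$. Using $\psi^2$ instead gives the same $J$, since $\psi^2+1$ is an equivalence of $\ell$. We use the following standard facts \cite{Ada66,Ada74,Tod,Rav}.

\begin{theorem}\label{thm:input}\leavevmode
\begin{enumerate}
\item The nonzero homotopy groups of $J$ are $\pi_0J=\Zl$ and $\pi_{4t-1}J=\Z/3^{1+\nu(t)}$ for $t\ge1$. The map $\pi_*^{cl}\to\pi_*J$ is split surjective. The generator $\alpha_1$ of $\pi_3^{cl}$ is detected by $\cP^1$.
\item Through degree $25$, the kernel $\pi_*F$ of this map consists of copies of $\Z/3$ in degrees $10,13,20,23$, generated by $\beta_1,\alpha_1\beta_1,\beta_1^2,\alpha_1\beta_1^2$.
\item The identity of $S/3$ has order $3$, and there is a $K$-theory equivalence $v\colon\Sigma^4S/3\to S/3$.
\item $H^*\ell=\cA/\cA(Q_0,Q_1)$. In particular $H^{11}\ell=0$, and $H^8\ell$ is spanned by $\cP^2$.
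\end{enumerate}
\end{theorem}

The bottom Postnikov section $F\to\Sigma^{10}H\F_3$ gives a natural map $F_{k+10}X\to H_kX$.

\begin{lemma}\label{lem:u}
For any spectrum $X$, the composite
\[\ell_{k+8}X\to J_{k+11}X\xrightarrow{\partial}F_{k+10}X\to H_kX\]
is the Hurewicz map $\ell_{k+8}X\to H_{k+8}X$ followed by $\pm P^2$.
\end{lemma}
\begin{proof}
The class $u\colon J\to\Sigma F\to\Sigma^{11}H\F_3$ is nonzero because $H^{10}S=0$. Its restriction along $\Sigma^3\ell\to J$ is nonzero because $H^{11}\ell=0$. That restriction lies in $H^8\ell$, so it is $\pm\cP^2$.
\end{proof}

\subsection{The stunted lens spectra}
Put $L_m=(\Sw m)_{hC_3}$. Thus $L_{2a}$ is the Thom spectrum of $a\lambda$ over $BC_3$, and $L_{2a+1}=L_{2a}/S^{2a}$; see \cite[V.2]{BMMS}. The spectrum $L_m$ has one cell in each dimension $k\ge m$, and we write $L_m^k$ for its $k$-skeleton. The cellular boundary is $3$ on even cells above the bottom one, and $0$ on odd cells. The inclusions $S^0\subset S^\Yright\subset S^\lambda$ give a tower of maps $\Sw m\to\Sw{m+1}$, and these induce the maps $L_m\to L_{m+1}$ that collapse the bottom cell.

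The cohomology of $L_m$ has a basis of classes $x^\epsilon y^k$ of degree $2k+\epsilon\ge m$, with $\epsilon\in\{0,1\}$, and
\begin{equation}\label{eq:steenrod}
\cP^q(x^\epsilon y^k)=\binom kq x^\epsilon y^{k+2q}.
\end{equation}
Let $e_k\in H_kL_m$ be the dual basis, with $e_k=0$ for $k<m$. Then $P$ arranges this basis in strings
\begin{equation}\label{eq:strings}
e_{k+8}\mapsto\pm e_{k+4},\qquad e_{k+4}\mapsto\pm e_k,\qquad e_k\mapsto0\qquad(k\equiv4,5\bmod 6).
\end{equation}

The $C_3$-action on the tower extends to $\Sigma_3$, and a reflection acts on $e_k$ by $(-1)^{\lceil k/2\rceil}$. Consequently $L_m$ splits into two \emph{summands}, compatibly as $m$ varies, and the parity of $\lceil k/2\rceil$ decides which one contains the $k$-cell. Let $B_m$ be the summand containing the bottom cell. For $m$ even, $B_m/S^m=B_{m+3}$.

For $m$ odd and $t\ge0$, the \emph{Moore class} in $\pi_{m+4t}B_m$ is the composite
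\[S^{m+4t}\to\Sigma^{m+4t}S/3\xrightarrow{v^t}\Sigma^mS/3=B_m^{m+1}\to B_m.\]

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item For odd $k$, the map $\ell_kL_m\to H_kL_m$ is onto. For even $k$, the group $\ell_kL_m$ is torsion-free. If $m$ is even and $k$ is odd, then $\ell_kL_m\cong\ell_kL_{m+1}$.
\item A Moore class has order $3$, and its image in $J_*B_m$ is nonzero.
\item If $6\mid m$, then $B_m^{m+7}\simeq S^m\vee B_{m+3}^{m+7}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $m$ odd the integral homology of $L_m$ is torsion and lies in odd degrees, so the Atiyah--Hirzebruch spectral sequences for $\ell_*L_m$ and $K_*L_m$ collapse. This proves (1) for $m$ odd. It also shows that $K_*B_m^{m+1}\to K_*B_m$ is injective, which gives (2) by Theorem \ref{thm:input}(3). For $m$ even, the boundary map $\ell_*L_{m+1}\to\ell_{*-1}S^m$ goes from a torsion group to a torsion-free one, so it vanishes. The rest of (1) follows.

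In (3), the cells above the bottom one have dimensions $m+3$, $m+4$ and $m+7$. Since $\pi_2^{cl}=\pi_6^{cl}=0$, the only obstruction lies in $\pi_3^{cl}$. It is detected by $Pe_{m+4}$, which is zero by \eqref{eq:strings}.
\end{proof}

\section{The spoke grading}\label{sec:spoke}

The results of this section hold integrally. From now on we write
\[m=-j,\qquad n=i-j,\qquad\text{so that}\qquad i=n-m.\]

\begin{prop}\label{prop:les}
There are maps $\sigma\colon S^{-1}\to L_m$ and long exact sequences
\begin{equation}\label{eq:les}
\pi^{cl}_{n+1}\xrightarrow{\sigma}\pi_nL_m\to\pi^{C_3}_{i,j}\xrightarrow{\Phi}\pi_n^{cl}\xrightarrow{\sigma}\pi_{n-1}L_m,
\end{equation}
compatible with the maps $L_m\to L_{m+1}$. Here $\Phi$ takes geometric fixed points.
\end{prop}
\begin{proof}
The quotient map $S^\lambda\to S^\lambda/S^\Yright\cong{C_3}_+\wedge S^\lambda$ is the Pontryagin--Thom collapse around a free orbit. It is therefore $S^\lambda$ smashed with the dual of ${C_3}_+\to S^0$. Taking fibers gives $S^\Yright\simeq S^\lambda\wedge DS^\Yright$, and so $D\Sw j\simeq\Sw m$ for all $j$. Hence $\pi^{C_3}_{i,j}=\pi_n(\Sw m)^{C_3}$. The geometric fixed points of $\Sw m$ are $S$, so isotropy separation gives cofiber sequences
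\[S^{-1}\xrightarrow\sigma L_m\to(\Sw m)^{C_3}\to S,\]
which are natural in the tower.
\end{proof}

If $i<0$, then $\pi_nL_m=\pi_{n-1}L_m=0$. This proves Theorem \ref{main}(2).

\begin{prop}\label{prop:norm}
If $n>0$ and $j<2n$, then $\Phi\colon\pi^{C_3}_{i,j}\to\pi_n^{cl}$ is split surjective.
\end{prop}
\begin{proof}
The norm of $w\in\pi_n^{cl}$ is a map $Nw\colon\Sigma^n\Sw{2n}\to S^0$ with $\Phi Nw=w$. By the distributive law for norms \cite[Appendix A]{HHR}, the difference $N(w+w')-Nw-Nw'$ is a sum of maps factoring through ${C_3}_+\wedge S^{3n}$. An equivariant map into that spectrum is determined by a non-equivariant map into $S^{3n}$, and $\Sw j\to\Sw{2n}$ is non-equivariantly null for dimension reasons. So restricting $Nw$ to $\Sigma^n\Sw j$ defines an additive section of $\Phi$.
\end{proof}

\section{The homotopy groups of the stunted lens spectra}\label{sec:lens}

\begin{theorem}\label{thm:lens}
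For every $m$ and $0\le i\le25$, we have $\pi_nL_m\cong A(i,j)\oplus(\Z/3)^{r(i,j)}$.
\end{theorem}

The case $i=0$ is the Hurewicz theorem. For the rest we use the exact sequence
\begin{equation}\label{eq:FJ}
J_{n+1}L_m\xrightarrow\partial F_nL_m\to\pi_nL_m\to J_nL_m\xrightarrow\partial F_{n-1}L_m.
\end{equation}

\subsection{The $J$-homology}
The formulas for $e,s,g,f$ in Definition \ref{def:Ar} make sense for all $i\ge0$. So does $A(i,j)$ for $n$ odd.

\begin{prop}\label{prop:J}\leavevmode
\begin{enumerate}
\item For $n$ odd and $i\ge0$, we have $J_nL_m\cong A(i,j)$.
\item For $n$ even and $i>0$, we have $J_nL_m\cong\Z/3^f$, and $\ell_{n-3}L_m\to J_nL_m$ is onto.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $n=2b-1$. The homology of $L_m$ with $\Zi$ coefficients lies in even degrees. So the same holds for $\ell_*(L_m;\Zi)$, and $v_1$ acts injectively on it. Rationally, $J_*L_m$ vanishes outside degree $m$, and vanishes altogether for $m$ odd. Therefore
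\[J_nL_m\cong J_{2b}(L_m;\Zi)=\ker\bigl(\psi^4-1\text{ on }\ell_{2b}(L_m;\Zi)\bigr).\]
Comparing the collapsing Atiyah--Hirzebruch spectral sequences, and then applying universal coefficients, gives
\[\ell_{2b}(L_m;\Zi)\cong E(1)_{2b}(L_m^{2b};\Zi)\cong\operatorname{Hom}(E(1)^{2b}L_m^{2b},\Zi).\]
Bott periodicity identifies $E(1)^{2b}L_m^{2b}$ with the $(-1)^b$-eigenspace $V$ of $\psi^{-1}$ on $K^0L_m^{2b}$, and turns $\psi^4$ into $4^{-b}\psi^4$. Thus $J_nL_m$ is Pontryagin dual to the cokernel of $\psi^4-4^b$ on $V$.

Write $m=2a$ or $m=2a+1$. Let $\xi$ be the line bundle associated with $\lambda$. The $2(b-a)$-skeleton of $BC_3$ has $K^0=\Zl[\xi]/(\xi^3-1,(\xi-1)^{b-a+1})$ \cite{Kam}. The element $z=\xi-\xi^{-1}$ is a unit multiple of $\xi-1$. It satisfies $z^2=\xi+\xi^{-1}-2$ and $z^3=-3z$. By the Thom isomorphism,
\[K^0L_{2a}^{2b}=\Zl[z]/(z^3+3z,\ z^{b-a+1})\cdot U,\]
and $K^0L_{2a+1}^{2b}$ is the submodule generated by $zU$.

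Take $U$ to be the $a$th power of the Thom class of $\xi$ whose Euler class is $\xi-\xi^{-1}$. Then $\psi^{-1}U=(-1)^aU$ and
\[\psi^4U=(\xi^3+\xi+\xi^{-1}+\xi^{-3})^aU=(4+z^2)^aU.\]
Also $\psi^{-1}z=-z$, $\psi^4z=z$ and $z(4+z^2)=z$. It follows that
\[\psi^4U=4^aU+\frac{4^a-1}3z^2U,\qquad\psi^4(z^kU)=z^kU\quad(k\ge1),\]
and that $V$ is spanned by the classes $z^kU$ with $k\equiv b-a\pmod2$.

Put $t=\floor{i/4}+1$, so that $b-a$ is $2t-1$ or $2t$. Recall that $\nu(4^c-1)=1+\nu(c)$. If $i\not\equiv3\pmod4$, then $V$ is cyclic of order $3^t$, generated by $zU$ or $z^2U$. The cokernel is then $\Z/(3^t,4^b-1)=\Z/3^e$. If $i\equiv3\pmod4$, then $m=2a$ and $b-a=2t$, and $V=\Zl\{U\}\oplus\Z/3^t\{z^2U\}$. The cokernel is then presented by the matrix
\[\begin{pmatrix}4^a-4^b&(4^a-1)/3\\0&3^e\end{pmatrix}.\]
The entries of the first row have valuations $s$ and $\nu(j)$. So the elementary divisors are $3^g$ and $3^{e+s-g}$.

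(2) Let $n=2b-2$. The group $J_nL_m$ is finite, so by Lemma \ref{lem:basic}(1) it maps trivially to $\ell_nL_m$. It is therefore the cokernel of $\theta\colon\ell_{2b-1}L_m\to\ell_{2b-5}L_m$. By the same lemma we may assume that $m$ is odd. The computation above shows that the source and target are cyclic of orders $3^t$ and $3^{t-1}$, where now $t=\floor{(i+1)/4}+1$. It also shows that the kernel has order $3^{\min\{t,1+\nu(b)\}}$. So the cokernel is cyclic of order $3^{\min\{t-1,\nu(b)\}}=3^f$.
\end{proof}

We record two consequences for $n$ odd. First, only the cells of dimensions $n$ and $n+1-4t$ with $t\ge 1$ contribute to $J_nL_m$. So this group is carried by the summand containing the $n$-cell, which is $B_m$ exactly when $i\equiv0,3\pmod4$. If $i\not\equiv3\pmod4$, that summand has an odd bottom cell, and the subgroup of order $3$ in the cyclic group $J_nL_m$ is generated by a Moore class.

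Second, if $i\equiv3\pmod4$, there is an exact sequence
\begin{equation}\label{eq:bottom}
0\to\pi_iJ\to J_nB_m\to J_nB_{m+3}\to0.
\end{equation}
It is exact on the right because $\pi_{i-1}J=0$, and on the left because the three orders are $3^s$, $3^{e+s}$ and $3^e$.

\subsection{The Atiyah--Hirzebruch spectral sequence for $F$}
For $w\in\pi_*F$, write $w[k]$ for the class $w\otimes e_k$ on the $E_2$-page of the spectral sequence converging to $F_*L_m$.

\begin{prop}\label{prop:F}
For $i\le25$, the group $F_nL_m$ is an $\F_3$-vector space. A basis is detected by the following classes:
\begin{enumerate}
\item $w[n-|w|]$, whenever $i$ lies in the interval in row $n$ and column $w$ of \eqref{eq:table};
\item $\beta_1[n-10]$, when $n\equiv3\pmod6$ and $i\ge10$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{The short differentials.} We may replace $F$ by its $25$th Postnikov section, so that there are four rows. The differentials between consecutive rows are induced by $k$-invariants in $\cA^4$, $\cA^8$ and $\cA^4$. They are therefore multiples of $P$, $P^2$ and $P$, with coefficients independent of the spectrum whose homology is taken. The first and third coefficients are nonzero, because $\alpha_1\cdot\beta_1\ne0$ and $\alpha_1\cdot\beta_1^2\ne0$.

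To test the second, take $X=L_5^{13}$. Its integral homology lies in odd degrees, so $e_{13}$ lifts to $\ell_{13}X$. Since $P^2e_{13}=\pm e_5$, Lemma \ref{lem:u} shows that $\beta_1$ on the bottom cell is zero in $\pi_{15}X$. Multiplying by $\beta_1\in\pi_{10}F$, we see that $\beta_1^2[5]$ is hit in the spectral sequence for $F_*X$. The only possible source is $\alpha_1\beta_1[13]$, so the second coefficient is nonzero too.

Hence $E_9$ is the homology of the complex
\[H_*L_m\xrightarrow{P}H_*L_m\xrightarrow{P^2}H_*L_m\xrightarrow{P}H_*L_m.\]
By \eqref{eq:strings} it has the following basis, where $k\ge m$ and congruences are modulo $6$:
\[\begin{array}{ll}
\beta_1[k]&\text{for }k\equiv4,5\text{ or }k\le m+3,\\
\alpha_1\beta_1[k]&\text{for }k\equiv0,1\text{ and }k\le m+7,\\
\beta_1^2[k]&\text{for }k\equiv0,1,2,3\text{ and }k\le m+3,\\
\alpha_1\beta_1^2[k]&\text{for }k\equiv0,1.
\end{array}\]
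Sorted by total degree, these are the classes in the statement.

\emph{The long differentials.} A later differential goes from one of the first two rows to one of the last two. Its source thus has $i\ge21$, and so is $\beta_1[n-10]$ with $n\equiv2$ or $3$. For $n\equiv2$ there is no target, since the last two rows are zero in degrees congruent to $1$. For $n\equiv3$ we have $P^2e_{n-2}=\pm e_{n-10}$, so the class is a permanent cycle by Lemmas \ref{lem:u} and \ref{lem:basic}(1).

\emph{The extensions.} It suffices to show that each class detects an element killed by $3$. This is automatic for the class on the lowest cell in a given degree. For $n\equiv2,3$, the class $\beta_1[n-10]$ is alone in its degree when $i=24$ or $25$. For smaller $i$ it comes from $F_nL_{n-24}=\Z/3$.

The table leaves only $\beta_1[m+3]$, $\alpha_1\beta_1[m+7]$ and $\beta_1^2[m+3]$, for $i=13$, $20$ and $23$ respectively, and in each case $6\mid m$. By Lemma \ref{lem:basic}(3), these classes come from the spectral sequence for $B_{m+3}^{m+7}$. There each is a permanent cycle for degree reasons, and is alone in its degree.
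\end{proof}

\subsection{The boundary map}\label{sec:boundary}

\begin{prop}\label{prop:boundary}
Let $i\le26$. If $n\equiv4\pmod6$ and $i\ge11$, then the image of $\partial\colon J_nL_m\to F_{n-1}L_m$ has order $3$ and is detected by $\beta_1[n-11]$. In all other cases $\partial=0$.
\end{prop}
\begin{proof}
The target is zero for $i\le10$, so let $i\ge11$.

Suppose that $n$ is even. The source is cyclic, and is zero unless $n\equiv4\pmod6$. In that case $P^2e_{n-3}=\pm e_{n-11}$, so Lemmas \ref{lem:u} and \ref{lem:basic}(1) show that the image contains an element detected by $\beta_1[n-11]$. The image has order $3$ because the target is an $\F_3$-vector space.

Now fix $n$ odd and induct on $i$. Since $\partial$ vanishes for $L_{m+1}$, its image for $L_m$ comes from the group $\pi_{i-1}F$ on the bottom cell. So $\partial$ can be nonzero only if $i\in\{11,14,21,24\}$, and only if $J_nL_m$ is carried by $B_m$. The second condition says that $i\equiv0,3\pmod4$. This leaves two cases.

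\emph{Case $i=24$.} Here $m$ is odd, and $\alpha_1\beta_1^2[m]$ is zero unless $m\equiv1\pmod6$. In that case $3\nmid n+1$, so $J_nL_m=\Z/3$ is generated by a Moore class. This comes from $\pi_nL_m$, so $\partial=0$.

\emph{Case $i=11$.} Here $m$ is even. We choose a subcomplex $Y\subset B_m$ such that $J_nY\to J_nB_m$ is onto and $\beta_1^2$ on the bottom cell is nonzero in $\pi_{m+20}Y$. Then $\beta_1$ on the bottom cell is nonzero as well, and it generates $F_{m+10}Y$. So $\partial$ vanishes on $J_nY$, and hence on $J_nB_m$.

If $m\equiv0,2\pmod6$, take $Y=B_m$. The class $\beta_1^2[m]$ is nonzero in $F_{m+20}B_m$ by Proposition \ref{prop:F}. It stays nonzero in homotopy because $J_{m+21}B_m=0$.

If $m\equiv4\pmod6$, take $Y=B_m^{m+4}=S^m\cup e^{m+3}\cup e^{m+4}$. Then $\beta_1^2$ is nonzero on the bottom cell because $\pi^{cl}_{17}=\pi^{cl}_{18}=0$. Since $3\nmid n+1$, the group $J_nB_{m+3}=\Z/3$ is generated by a Moore class. That class comes from $Y/S^m$, and it lifts to $J_nY$ because $\pi_{10}J=0$. Surjectivity now follows from \eqref{eq:bottom}.
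\end{proof}

\subsection{The extensions}\label{sec:ext}

\begin{proof}[Proof of Theorem \ref{thm:lens}]
Let $i>0$. By Propositions \ref{prop:J}--\ref{prop:boundary}, the sequence \eqref{eq:FJ} reduces to
\[0\to\Gamma\to\pi_nL_m\to A\to0,\]
where $A\cong A(i,j)$ and $\Gamma\cong(\Z/3)^{r(i,j)}$ has the basis listed in \eqref{eq:table}. This splits if $\Gamma\cap3\pi_nL_m=0$, since $\Gamma$ is then a subspace of the vector space $\pi_nL_m/3$. By the snake lemma, that condition holds exactly when every element of order $3$ in $A$ lifts to an element of order $3$.

Suppose that $n$ is odd. If $i\not\equiv3\pmod4$, a Moore class provides the lift. If $i\equiv3\pmod4$, use \eqref{eq:bottom}. The elements of order $3$ in $\pi_iJ$ lift to elements of order $3$ in $\pi_i^{cl}$, by Theorem \ref{thm:input}(1). When $3\nmid m$ this is enough, because $g=0$ and $A$ is cyclic. When $3\mid m$, Lemma \ref{lem:basic}(3) lifts the Moore class of $B_{m+3}$ to an element of order $3$ in $\pi_nB_m$. Together with the bottom cell, this accounts for all elements of order $3$ in $A$.

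Suppose that $n$ is even. Then $A=0$ unless $n\equiv4\pmod6$, and for such $n$ the group $\Gamma$ is nonzero in two ranges. For $10\le i\le13$ it is generated by $\beta_1[n-10]$. The product of this element with $\beta_1$ is detected by $\beta_1^2[n-10]$, which is nonzero in $\pi_{n+10}L_m$ by row $2$ of \eqref{eq:table}. As $3\beta_1=0$, the element is not divisible by $3$. For $20\le i\le23$ the group $\Gamma$ is generated by $\beta_1^2[n-20]$. By Proposition \ref{prop:J}(2), $A$ is carried by the summand containing the $(n-3)$-cell, while the $(n-20)$-cell lies in the other summand. So the sequence splits in this case too.
\end{proof}

\section{The Mahowald invariants}\label{sec:mah}

We now prove Theorem \ref{main}(1), so let $0\le i\le 25$ and $j\le16$. The sequence \eqref{eq:les} gives
\begin{equation}\label{eq:ses}
0\to\coker(\sigma\colon\pi^{cl}_{n+1}\to\pi_nL_m)\to\pi^{C_3}_{i,j}\to\ker(\sigma\colon\pi^{cl}_n\to\pi_{n-1}L_m)\to0.
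\end{equation}
For $q\ge9$ we have $j<2q$. So by Proposition \ref{prop:norm}, $\sigma$ vanishes on $\pi_q^{cl}$, and \eqref{eq:ses} splits for $n=q$. The only nonzero stems below $9$ are $\pi_0^{cl}=\Zl$ and $\pi_3^{cl}\cong\pi_7^{cl}\cong\Z/3$. In view of Theorem \ref{thm:lens}, it remains to treat $n=-1,0,2,3,6,7$.

\subsection{Case $i-j=-1,0$}

\begin{lemma}\label{lem:sigma}
For $m\le-1$, the map $\sigma\colon S^{-1}\to L_m$ is nonzero in homology.
\end{lemma}
\begin{proof}
By naturality we may take $m=-1$, where $\pi_{-1}L_{-1}\cong H_{-1}L_{-1}$. If $\sigma$ were zero, \eqref{eq:les} would give a map $S^\Yright\to S^0$ of degree $1$ on geometric fixed points. Its restriction to $S^0$ would have fixed point degree $1$ and underlying degree $0$. But these two degrees are congruent modulo $3$ for every element of the Burnside ring.
\end{proof}

For $n=0$, the kernel in \eqref{eq:ses} is isomorphic to $\Zl$, because $\pi_{-1}L_m$ is finite. So the sequence splits, and the formula holds since $\pi_1^{cl}=0$.

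For $n=-1$ we have $j\ge1$, and we must compute the quotient of $\pi_{-1}L_m\cong A\oplus\Gamma$ by $\sigma$. Let $\bar\sigma$ be the image of $\sigma$ in $A=J_{-1}L_m$. By Lemma \ref{lem:sigma} it is not divisible by $3$. If $4\nmid j$, then $A$ is cyclic, so $\bar\sigma$ generates it.

If $j=4t$, then $A\cong\Z/3^{\nu(t)}\oplus\Z/3^{t+1}$. By Lemma \ref{lem:sigma}, $\bar\sigma$ maps to a generator of the cyclic group $J_{-1}B_{m+3}$. So by \eqref{eq:bottom}, $A$ is generated by $\bar\sigma$ and a subgroup of order $3^{1+\nu(t)}\le3^t$. Thus $\bar\sigma$ has the maximal order $3^{t+1}$, and generates a direct summand with quotient $\Z/3^{\nu(j)}$.

In either case $\bar\sigma$ generates a nonzero direct summand of $A$. We can therefore change the splitting by a homomorphism $A\to\Gamma$ so that $\sigma$ lies in $A$. This gives modification (a).

\subsection{Case $i-j=2,3$ with $j\ge8$}

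\begin{prop}\label{prop:alpha1}
For $j\ge8$, the element $\sigma\alpha_1\in\pi_2L_{-j}$ is nonzero.
\end{prop}
\begin{proof}
Suppose that $\sigma\alpha_1=0$ in $\pi_2L_{-9}$. Then $\sigma$ extends to a map $h\colon S^{-1}\cup_{\alpha_1}e^3\to L_{-9}$. By Lemma \ref{lem:sigma} we have $h^*(xy^{-1})\ne0$. Applying $\cP^1$ gives $h^*(xy)\ne0$. On the other hand, \eqref{eq:steenrod} gives $\cP^3(xy^{-5})=-35\,xy=xy$, while $h^*(xy^{-5})=0$ for degree reasons. This is a contradiction.

By Section \ref{sec:lens}, both $\pi_2L_{-9}$ and $\pi_2L_{-8}$ are $\Z/3$, generated by $\beta_1[-8]$. So $\sigma\alpha_1$ is also nonzero in $\pi_2L_{-8}$, and hence in $\pi_2L_{-j}$ for all $j\ge8$.
\end{proof}

The group $\pi_2L_m$ is $(\Z/3)^{r(i,j)}$, and $\pi_2^{cl}=\pi_4^{cl}=0$. So Proposition \ref{prop:alpha1} gives modifications (b) and (c).

\subsection{Case $i-j=2,3$ with $j\le7$, and case $i-j=6,7$}
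The following proposition completes the proof of Theorem \ref{main}(1).

\begin{prop}\label{prop:split}
Let $(n,j_0)$ be $(3,7)$ or $(7,16)$. For all $j\le j_0$, the map $\sigma$ vanishes on $\pi_n^{cl}$ and the sequence \eqref{eq:ses} splits.
\end{prop}
\begin{proof}
By Theorem \ref{thm:lens} we have $\pi_{n-1}L_{-j_0}=0$. The first claim follows by naturality. Since $\pi^{cl}_{n+1}=0$, the sequence \eqref{eq:ses} is then classified by an element of
\[\operatorname{Ext}(\Z/3,\pi_nL_{-j})=\pi_nL_{-j}/3.\]
These elements are compatible as $j$ decreases, so it suffices to treat $j=j_0$.

Put $j_1=2n-1$. The element vanishes in weight $j_1$, by Proposition \ref{prop:norm}. By Section \ref{sec:lens}, the group $\pi_nL_{-j_0}=J_nL_{-j_0}$ is cyclic, of order $3$ or $27$ respectively. It maps onto $J_nL_{-j_1}=\Z/3$, because the collapsed cells contribute nothing to $J_{n-1}$: the groups $\pi_qJ$ vanish for $q=8,9$ and for $q=20,21,22$. Hence $\pi_nL_{-j_0}/3\to\pi_nL_{-j_1}/3$ is injective, and the element vanishes in weight $j_0$.
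\end{proof}

\begin{rmk}
For $j\ge17$ and $i\le25$ we have $n\le8$, and the same arguments apply unless $n=6$ or $7$. The five remaining groups are settled by Behrens' theorem that the Mahowald invariant of $\alpha_2$ is $\pm\alpha_1\beta_1^2$ \cite{Beh}, which says that $\sigma\alpha_2\ne0$ in $\pi_6L_{-17}$. With that extra input, Theorem \ref{main}(1) holds in every weight, provided that for $j\ge17$ we lower $r(i,j)$ by one when $n=6$ and omit $\pi_n^{cl}$ when $n=7$.
\end{rmk}

\section{The other primes and the ranks}\label{sec:other}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Finite generation follows from \eqref{eq:les}. Now invert $3$. The cellular chain complex shows that $L_m$ is contractible for $m$ odd, and is equivalent to $S^m$ for $m$ even. The map $\sigma\colon S^{-1}\to L_m$ factors through $L_{m'}$ for any odd $m'\le m$, so it is null. The cofiber sequence in the proof of Proposition \ref{prop:les} therefore splits, and
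\[\pi^{C_3}_{i,j}[\tfrac13]\cong\pi_n^{cl}[\tfrac13]\oplus\pi_nL_m[\tfrac13].\]
The last summand is $0$ for $j$ odd and $\pi_i^{cl}[\frac13]$ for $j$ even. The ranks follow because $\pi_q^{cl}$ is finite for $q\ne0$.
\end{proof}

\section{Tables}\label{sec:tables}

As an illustration, Table \ref{tab} evaluates Theorem \ref{main}(1) for $12\le j\le16$, where all three modifications occur. An entry $c^k$ stands for $(\Z/c)^k$, the symbol $\Z$ stands for $\Zl$, and $\pi_q$ stands for the $3$-primary part of $\pi_q^{cl}$. Commas denote direct sums.

\begin{table}[ht]
\footnotesize
\[\begin{array}{c|*{13}{c}}
j\backslash i&0&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
16&\Z&3&0&9&0&3&0&9&3&9&3&3,27&3\\
15&3&0&3&0&3&0&3&3&9&0&3^2&3&3\\
14&\Z&3&0&9&0&3&3&27&0&3&3&27&3,9\\
13&3&0&3&0&3&3&9&0&3&0&3&3,9&3\\
12&\Z&3&0&3^2&3&9&0&3^2&0&3&3,9&3^2&3,\Z
\end{array}\]
\[\begin{array}{c|*{13}{c}}
j\backslash i&13&14&15&16&17&18&19&20&21&22&23&24&25\\ \hline
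16&3&9&0&\Z&3^2&3&9&3&3,9&0&3,27&3&3\\
15&3,9&0&\Z&3^2&3&3&0&3,9&0&3^2&3^2&3&\pi_{10}\\
14&3&\Z&3,9&3&3&0&27&0&3^2&3^2&3,27&\pi_{10}&3,9,\pi_{11}\\
13&3,\Z&3^2&3&3&0&9&0&3^3&3^2&3^2&3,\pi_{10}&3,9,\pi_{11}&3\\
12&3^3&3&3^2&0&9&0&3^4&3^3&3^2&3,\pi_{10}&3^3,27,\pi_{11}&3&3,\pi_{13}
\end{array}\]
\caption{The $3$-local groups $\pi^{C_3}_{i,j}$ for $12\le j\le16$.}\label{tab}
\end{table}

\begin{rmk}\label{rmk:compare}
Our proof does not use the tables of \cite{HZ}. As a check, we compared the formulas with rows $13\le j\le16$ of their equivariant table, with rows $10\le j\le16$ of their table for lens spectra, and with the groups computed in their Section 5. We did not compare the other rows. There are two differences, and in both cases the text of \cite{HZ} agrees with our answer.
\begin{enumerate}
\item The equivariant table lists $(\Z/3)^2$ at $(i,j)=(20,13)$. The group is $(\Z/3)^3$, as the split sequence in \cite[Section 5.6]{HZ} also shows. The summand $\pi_7^{cl}$ is missing from the table.
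\item The table for lens spectra lists $\Z/3$ at $(i,j)=(15,12)$. The group is $(\Z/3)^2$, which is the value used in \cite[Section 5.5]{HZ}.
\end{enumerate}
\end{rmk}

\begin{thebibliography}{BMMS86}

\bibitem[Ada66]{Ada66} J.~F. Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5} (1966), 21--71.

\bibitem[Ada74]{Ada74} J.~F. Adams, \emph{Stable homotopy and generalised homology}, University of Chicago Press, 1974.

\bibitem[AI82]{AI} S.~Araki and K.~Iriye, \emph{Equivariant stable homotopy groups of spheres with involutions. I}, Osaka J. Math. \textbf{19} (1982), 1--55.

\bibitem[BHZ24]{BHZ} W.~Balderrama, Y.~Hou and S.~Zhang, \emph{$C_{p^n}$-equivariant Mahowald invariants}, arXiv:2411.00421.

\bibitem[Beh06]{Beh} M.~Behrens, \emph{Root invariants in the Adams and Adams--Novikov spectral sequences}, Trans. Amer. Math. Soc. \textbf{358} (2006), 4279--4341.

\bibitem[BS20]{BS} M.~Behrens and J.~Shah, \emph{$C_2$-equivariant stable homotopy from real motivic stable homotopy}, Ann. K-Theory \textbf{5} (2020), 411--464.

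\bibitem[Bre67]{Bre} G.~E. Bredon, \emph{Equivariant stable stems}, Bull. Amer. Math. Soc. \textbf{73} (1967), 269--273.

\bibitem[BMMS86]{BMMS} R.~R. Bruner, J.~P. May, J.~E. McClure and M.~Steinberger, \emph{$H_\infty$ ring spectra and their applications}, Lecture Notes in Math. 1176, Springer, 1986.

\bibitem[BR22]{BR} R.~R. Bruner and J.~Rognes, \emph{The Adams spectral sequence for the image-of-$J$ spectrum}, Trans. Amer. Math. Soc. \textbf{375} (2022).

\bibitem[Gon96]{Gon} J.~Gonz\'alez, \emph{Classification of the stable homotopy types of stunted lens spaces for an odd prime}, Pacific J. Math. \textbf{176} (1996), 325--343.

\bibitem[GI24]{GI} B.~J. Guillou and D.~C. Isaksen, \emph{$C_2$-equivariant stable stems}, preprint, 2024.

\bibitem[HHR16]{HHR} M.~A. Hill, M.~J. Hopkins and D.~C. Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. \textbf{184} (2016), 1--262.

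\bibitem[HZ25]{HZ} Y.~Hou and S.~Zhang, \emph{$C_3$-equivariant stable stems}, arXiv:2505.10745.

\bibitem[Hua26]{Hua} P.~Huang, \emph{The equivariant $K(1)$-local sphere at odd primes}, arXiv:2609.17277.

\bibitem[Iri89]{Iri} K.~Iriye, \emph{On images of the fixed-point homomorphism in the $Z_p$-equivariant stable homotopy groups}, J. Math. Kyoto Univ. \textbf{29} (1989).

\bibitem[Kam66]{Kam} T.~Kambe, \emph{The structure of $K_\Lambda$-rings of the lens space and their applications}, J. Math. Soc. Japan \textbf{18} (1966), 135--146.

\bibitem[Kna07]{Kna} K.~Knapp, \emph{Connective $\mathrm{Im}(J)$-theory for cyclic groups}, Algebr. Geom. Topol. \textbf{7} (2007), 797--828.

\bibitem[Lan69]{Lan} P.~S. Landweber, \emph{On equivariant maps between spheres with involutions}, Ann. of Math. \textbf{89} (1969), 125--137.

\bibitem[Mah82]{Mah} M.~Mahowald, \emph{The image of $J$ in the EHP sequence}, Ann. of Math. \textbf{116} (1982), 65--112.

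\bibitem[MR93]{MR} M.~Mahowald and D.~C. Ravenel, \emph{The root invariant in homotopy theory}, Topology \textbf{32} (1993), 865--898.

\bibitem[Rav86]{Rav} D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Academic Press, 1986.

\bibitem[Szy07]{Szy} M.~Szymik, \emph{Equivariant stable stems for prime order groups}, J. Homotopy Relat. Struct. \textbf{2} (2007), 141--162.

\bibitem[Tho90]{Tho} R.~D. Thompson, \emph{The $v_1$-periodic homotopy groups of an unstable sphere at odd primes}, Trans. Amer. Math. Soc. \textbf{319} (1990), 535--559.

\bibitem[Tod62]{Tod} H.~Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Studies 49, Princeton University Press, 1962.

\end{thebibliography}

\end{document}
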